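\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Commutators and the Poisson bracket]{Commutator estimates in terms of the\\ Poisson bracket, up to the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all nondecreasing functions $\Phi$ for which $\Tr\Phi(|[a(X),b(-\ii\nabla)]|)$ is bounded by a multiple of the phase-space integral of $\Phi(|\nabla a(x)\cdot\nabla b(\xi)|)$. We also determine all Lorentz--Schatten classes in which the corresponding norm estimate holds. In particular, for $d\geq3$ the Kato--Seiler--Simon estimate for commutators holds at $p=2d/(d+2)$, which answers a question of Frank. A Weyl law shows that the phase-space integral has the right size for every pair $a,b$. For $d\leq2$ we reach the same exponent with Hardy spaces.
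\end{abstract}

\maketitle

\section{Introduction and main results}

Let $D:=-\ii\nabla$ in $L^2(\R^d)$. Two classical inequalities control the singular values of $a(X)b(D)$ by the size of its symbol $a(x)b(\xi)$. The one of Kato and Seiler--Simon \cite{SeSi} reads
\begin{equation}\label{eq:kss}
\|a(X)b(D)\|_{\Sp^p}\lesssim_{d,p}\|a\|_{L^p}\|b\|_{L^p},\qquad 2\leq p<\infty,
\end{equation}
and the one of Cwikel \cite{Cw} is its analogue for $b\in L^{p,\infty}$ and the weak Schatten class $\Sp^{p,\infty}$, $p>2$. Later work \cite{BKS,We,LSZ} treats more general ideals and leads to bounds that involve only the distribution function of the symbol on phase space.

Frank \cite[Theorem 1]{Fr} recently obtained versions for commutators. With
\[
p_d:=\frac{2d}{d+2},
\]
he proved for $\max\{1,p_d\}<p<\infty$ that
\begin{equation}\label{eq:frank}
\begin{aligned}
\|[a(X),b(D)]\|_{\Sp^p}&\lesssim_{d,p}\|\nabla a\|_{L^p}\|\nabla b\|_{L^p},\\
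\|[a(X),b(D)]\|_{\Sp^{p,\infty}}&\lesssim_{d,p}\|\nabla a\|_{L^p}\|\nabla b\|_{L^{p,\infty}}.
\end{aligned}
\end{equation}
The first bound for $p=2$ goes back to Simon \cite{Si79}, and the second for $b(\xi)=|\xi|^{1-d/p}$ to Frank, Sukochev and Zanin \cite{FSZ}. For $d\geq3$, Frank showed that the first bound fails for $p<p_d$ and the second for $p=p_d$. He left open whether the first holds at $p=p_d$; see \cite[Remarks 2(e),(f)]{Fr}.

The right sides of \eqref{eq:frank} are also larger than semiclassics predicts. Up to a factor $\ii$, the symbol of the commutator is the Poisson bracket
\[
\{a,b\}(x,\xi):=\nabla a(x)\cdot\nabla b(\xi).
\]
Its distribution function and the singular values of the commutator are both unchanged under $(x,\xi)\mapsto(A^Tx,A^{-1}\xi)$ for $A\in GL(d,\R)$. A product of gradient norms is not. In this paper we prove bounds by the bracket itself and find their exact range of validity, which includes the open endpoint.

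We write $s_n(T)$ for the singular values of $T$ and $n(\lambda,T)$ for the number of those larger than $\lambda$, so that $\Tr\Phi(|T|)=\sum_n\Phi(s_n(T))$. We call a function $a$ \emph{tempered} if $(1+|x|)^{-N}a\in L^2(\R^d)$ for some $N$. For tempered $a,b$ the commutator is, as in \cite{Fr}, the form
\begin{equation}\label{eq:form}
\langle u,[a(X),b(D)]w\rangle:=\langle\overline au,b(D)w\rangle-\langle\overline b(D)u,aw\rangle
\end{equation}
on Schwartz functions $u,w$. Each of our upper bounds includes the assertion that this form is given by a compact operator when the right side is finite. Finally, an exponent $p$ is \emph{admissible} if
\[
1<p<\infty\qquad\text{and}\qquad p\geq p_d.
\]

\begin{theorem}\label{thm:main}
Let $d\geq1$ and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$ and $\Phi\not\equiv0$. The inequality
\begin{equation}\label{eq:main}
\Tr\Phi\bigl(|[a(X),b(D)]|\bigr)\leq C\iint_{\R^d\times\R^d}\Phi\bigl(|\nabla a(x)\cdot\nabla b(\xi)|\bigr)\,dx\,d\xi
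\end{equation}
holds with some $C$ for all real $a,b\in C_c^\infty(\R^d)$ if and only if there are admissible exponents $p\leq r$ and a constant $K$ such that
\begin{equation}\label{eq:Phi}
K^{-1}s^p\,\Phi(t)\leq\Phi(st)\leq Ks^r\,\Phi(t)\qquad\text{for all }s\geq1,\ t>0.
\end{equation}
In this case \eqref{eq:main} holds for all real tempered $a,b\in W^{1,1}_\loc(\R^d)$, and $C$ depends only on $d,p,r,K$.
\end{theorem}

\begin{remarks}
(a) For $d\geq3$ the exponent $p_d$ is admissible. The choice $\Phi(t)=t^{p_d}$ answers Frank's question:
\begin{equation}\label{eq:endpoint}
\|[a(X),b(D)]\|_{\Sp^{2d/(d+2)}}\lesssim_d\|\nabla a\|_{L^{2d/(d+2)}}\|\nabla b\|_{L^{2d/(d+2)}}.
\end{equation}
(b) Temperedness serves only to define the commutator. It is automatic when the integral in \eqref{eq:main} is finite and nonzero, and also when the gradients lie in $L^p+L^r$; see Lemmas \ref{lem:forms} and \ref{lem:degenerate}. Bounds such as \eqref{eq:endpoint} extend to complex functions by linearity. For \eqref{eq:main} itself see Remark \ref{rem:complex}.\\
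(c) For $\Phi(t)=t^p$ with $p>\max\{1,p_d\}$, one can deduce \eqref{eq:main} from \eqref{eq:frank} by a single linear change of variables, chosen to make the norm $v\mapsto\|v\cdot\nabla b\|_{L^p}$ nearly Euclidean. For general $\Phi$ our proof uses infinitely many such changes at once.\\
(d) The commutator is $\ii$ times the Born--Jordan quantization of $\{a,b\}$. Wang \cite[Corollary 1.2]{Wa} showed for $d\geq3$ that this quantization maps $L^{p_d}(\R^{2d})$ to bounded operators. This implies \eqref{eq:endpoint} with the operator norm on the left.\\
(e) We do not determine the optimal constant $C$.
\end{remarks}

\subsection*{Lorentz--Schatten classes}

For $0<p<\infty$ and $0<q\leq\infty$, let $L^{p,q}$ be the Lorentz space and $\Sp^{p,q}$ the class of compact operators with singular values in $\ell^{p,q}$.

\begin{theorem}\label{thm:lorentz}
Let $d\geq1$, $0<p<\infty$ and $0<q\leq\infty$. The estimate
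\begin{equation}\label{eq:lorentz}
\|[a(X),b(D)]\|_{\Sp^{p,q}}\lesssim_{d,p,q}\|\{a,b\}\|_{L^{p,q}(\R^{2d})}
\end{equation}
holds for all real $a,b\in C_c^\infty(\R^d)$ if and only if
\[
p>\max\{1,p_d\},\qquad\text{or}\qquad d\geq3\ \text{and}\ p=q=p_d.
\]
In these cases it holds for all real tempered $a,b\in W^{1,1}_\loc(\R^d)$.
\end{theorem}

This contains both bounds in \eqref{eq:frank}. Indeed, the measure of $\{|\{a,b\}|>2^n\}$ is at most $\sum_j|\{|\nabla a|>2^j\}|\,|\{|\nabla b|>2^{n-j-1}\}|$. H\"older's inequality and \eqref{eq:lorentz} therefore give, for $p>\max\{1,p_d\}$,
\[
\|[a(X),b(D)]\|_{\Sp^{p,\infty}}\lesssim\|\nabla a\|_{L^{p,q_1}}\|\nabla b\|_{L^{p,q_2}},\qquad\frac1{q_1}+\frac1{q_2}=\frac1p,
\]
and the weak bound in \eqref{eq:frank} is the case $q_2=\infty$. Estimates in Lorentz and non-power ideals are among the extensions proposed in \cite{Fr}.

\subsection*{The semiclassical limit}

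The next result shows that the right side of \eqref{eq:main} has the correct size for each individual pair $a,b$. No regularity is needed beyond finiteness of that right side.

\begin{theorem}\label{thm:weyl}
Let $\Phi\not\equiv0$ be as in Theorem \ref{thm:main} and satisfy \eqref{eq:Phi}. Let $a,b\in W^{1,1}_\loc(\R^d)$ be real and tempered, and assume that $F:=\{a,b\}$ satisfies $\iint\Phi(|F|)<\infty$. Put $T_h:=h^{-1}[a(X),b(hD)]$. Then, for every $\lambda>0$,
\begin{equation}\label{eq:weyl}
|\{|F|>\lambda\}|\leq\liminf_{h\downarrow0}\,(2\pi h)^dn(\lambda,T_h)\leq\limsup_{h\downarrow0}\,(2\pi h)^dn(\lambda,T_h)\leq|\{|F|\geq\lambda\}|.
\end{equation}
Moreover, $\sup_{h>0}h^d\Tr\Phi(|T_h|)\asymp\iint\Phi(|F|)$, with constants depending only on $d,p,r,K$.
\end{theorem}

Suppose, for example, that $p>\max\{1,p_d\}$, that $\nabla a\in L^p$, and that $\nabla b\in L^{p,\infty}$ is homogeneous of degree $-d/p$. Then $T_h=h^{-d/p}T_1$, and \eqref{eq:weyl} becomes
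\[
\lim_{\lambda\downarrow0}\lambda^pn(\lambda,[a(X),b(D)])=\frac1{d(2\pi)^d}\int_{\R^d}\int_{S^{d-1}}|\nabla a(x)\cdot\nabla b(\omega)|^p\,d\omega\,dx.
\]
For $b(\xi)=|\xi|^{1-d/p}$ this was proved in \cite{FSZ}.

\subsection*{Exponents $p\leq1$}

For $d\leq2$ we have $p_d\leq1$. By \cite[Theorem 6]{Fr}, the bounds \eqref{eq:frank} fail for $p\leq1$. The strong bound is restored if one passes to the real Hardy spaces $H^p$.

\begin{theorem}\label{thm:hardy}
Let $d\in\{1,2\}$ and $p_d\leq p\leq1$. If $a,b\in L^1_\loc(\R^d)$ have distributional gradients in $H^p(\R^d)$, then they are tempered and
\begin{equation}\label{eq:hardy}
\|[a(X),b(D)]\|_{\Sp^p}\lesssim_p\|\nabla a\|_{H^p}\|\nabla b\|_{H^p}.
\end{equation}
For $0<p<p_d$, estimate \eqref{eq:hardy} fails in every dimension.
\end{theorem}

Recall that $H^p=L^p$ for $p>1$. Thus, in every dimension and for $0<p<\infty$, estimate \eqref{eq:hardy} holds precisely when $p\geq2d/(d+2)$.

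\subsection*{Outline of the paper}

We write $b=\sum_lb_l$, where $b_l$ is Lipschitz and nonzero only on a set of measure $2^l$. The method is the Lipschitz truncation of \cite{AF}, except that the norm on $\R^d$ in which the Lipschitz condition is measured changes with $l$. These norms come from the rearrangements of all directional derivatives of $b$, and this is how the bracket appears. We replace them by Euclidean norms using John ellipsoids, a device familiar from matrix weights \cite{Go}. For each $l$ we then cut $a$ into a large and a small part, in the spirit of Cwikel's proof \cite{Cw}.

The estimate that allows us to sum the pieces is proved in Section \ref{sec:lipschitz}. As in \cite{FSZ,Fr}, it starts from a Schur multiplier theorem and a factorization. The critical exponent is reached by a Whitney decomposition in momentum space. Section \ref{sec:upper} contains the truncation and the upper bounds in Theorems \ref{thm:main} and \ref{thm:lorentz}. Sections \ref{sec:weyl} and \ref{sec:hardy} treat the semiclassical limit and Hardy spaces, and Section \ref{sec:counter} proves all necessity statements. Four elementary lemmas are placed in the appendix.

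\section{Commutators with Lipschitz functions}\label{sec:lipschitz}

We write $P_G:=\1_G(D)$, $Q_k:=k+[0,1)^d$, and $\|f\|_{\ell^p(L^2)}$ for the $\ell^p$ norm of $(\|f\|_{L^2(Q_k)})_{k\in\Z^d}$. Besides \eqref{eq:kss}, we use the Birman--Solomyak inequality \cite[Theorem 11.1]{BS},
\begin{equation}\label{eq:bs}
\|f(X)g(D)\|_{\Sp^p}\lesssim_{d,p}\|f\|_{\ell^p(L^2)}\|g\|_{\ell^p(L^2)},\qquad0<p\leq2.
\end{equation}
We also use the following theorem of Kissin, Potapov, Shulman and Sukochev \cite[Theorem 5.3]{KPSS}. It extends a result of \cite{PS}; see also \cite[Section 5]{CMPS}.

\begin{theorem}\label{thm:kpss}
Let $1<p<\infty$, let $B=(B_1,\ldots,B_d)$ be commuting bounded self-adjoint operators, and let $f:\R^d\to\R$ be Lipschitz. If $Y$ is bounded and $[B_j,Y]\in\Sp^p$ for all $j$, then
\[
\|[f(B),Y]\|_{\Sp^p}\lesssim_{d,p}\|f\|_{\rm Lip}\sum_j\|[B_j,Y]\|_{\Sp^p}.
\]
\end{theorem}

Let $a\in C_c^\infty(\R^d)$, let $f$ be real, bounded and Lipschitz, and let $G,H\subset\R^d$ be measurable. We apply the theorem with $B_j=D_jP_U$ and $Y=P_{G\cap U}a(X)P_{H\cap U}$, where $U$ is a ball. Letting $U$ exhaust $\R^d$ and using Lemma \ref{lem:fatou}, we obtain
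\begin{equation}\label{eq:lip}
\|P_G[a(X),f(D)]P_H\|_{\Sp^p}\lesssim_{d,p}\|f\|_{\rm Lip}\sum_j\|P_G(\partial_ja)(X)P_H\|_{\Sp^p}.
\end{equation}
Finally, if $P_m$ are mutually orthogonal projections, interpolation between $p=1$ and $p=2$ gives
\begin{equation}\label{eq:rows}
\Bigl\|\sum_mP_mS_m\Bigr\|_{\Sp^p}^p\leq\sum_m\|P_mS_m\|_{\Sp^p}^p,\qquad1\leq p\leq2.
\end{equation}

\subsection{Localization in momentum space}

For $A\in GL(d,\R)$ we call a real function $b$ \emph{$A$-Lipschitz} if $|b(\xi)-b(\eta)|\leq|A(\xi-\eta)|$ for all $\xi,\eta$. The set $\Omega:=\{b\neq0\}$ is then open and contains the ellipsoid $\{\eta:|A(\eta-\xi)|<|b(\xi)|\}$ for every $\xi\in\Omega$. In particular, $b$ is bounded if $|\Omega|<\infty$.

\begin{lemma}\label{lem:local}
Let $p$ be admissible and $a\in C_c^\infty(\R^d)$. Let $b$ be $A$-Lipschitz, with $\Omega=\{b\ne0\}$ of finite measure, and put $T:=[a(X),b(D)]$. For measurable $G,H\subset\R^d$ the following hold, with constants depending only on $d,p$.
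\begin{enumerate}
\item[(i)] $\|P_GTP_H\|_{\Sp^p}\lesssim(|G||H|)^{1/(2p)}\|A\nabla a\|_{L^p}$.
\item[(ii)] If $p\geq2$ and $|b(\xi)|\leq t|A(\xi-\eta)|$ for all $\xi\in\R^d$ and $\eta\in H$, then
\[
\|P_GTP_H\|_{\Sp^p}\lesssim t\,|G|^{1/p}\|A\nabla a\|_{L^p}.
\]
\item[(iii)] If $p\leq2$, then $\|P_GTP_{\Omega^c}\|_{\Sp^p}\lesssim|G|^{1/2}|\Omega|^{1/p-1/2}\|A\nabla a\|_{L^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $a,b,G,H$ by $a\circ A^T,b\circ A^{-1},AG,AH$ leads to unitarily equivalent operators. It multiplies all measures by $|\det A|$, while $\|\nabla(a\circ A^T)\|_{L^p}^p=|\det A|^{-1}\|A\nabla a\|_{L^p}^p$. Each right side is homogeneous of degree $1/p$ in the measures, so we may assume that $A=I$.

For (i), H\"older's inequality and \eqref{eq:kss} with exponent $2p$ give
\[
\begin{aligned}
\|P_G(\partial_ja)(X)P_H\|_{\Sp^p}&\leq\|P_G|\partial_ja|^{1/2}(X)\|_{\Sp^{2p}}\,\||\partial_ja|^{1/2}(X)P_H\|_{\Sp^{2p}}\\
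&\lesssim(|G||H|)^{1/(2p)}\|\partial_ja\|_{L^p}.
\end{aligned}
\]
We insert this into \eqref{eq:lip}.

For (ii), let $f:=\min\{t\dist(\cdot,H),\|b\|_\infty\}$. This function has Lipschitz constant at most $t$, and $b=uf$ with $|u|\leq1$. Both $b$ and $f$ vanish on $H$, so
\[
TP_H=-b(D)a(X)P_H=u(D)[a(X),f(D)]P_H.
\]
Now we use \eqref{eq:lip} and bound $\|P_G(\partial_ja)(X)\|_{\Sp^p}$ by \eqref{eq:kss}.

For (iii), we first consider a dyadic cube $Q$ of side $\ell$, a set $E\subset Q$, and a set $H$ with $\dist(Q,H)\geq\ell$. We claim that
\begin{equation}\label{eq:cube}
\ell\,\|P_Ea(X)P_H\|_{\Sp^p}\lesssim|E|^{1/2}|Q|^{1/p-1/2}\|\nabla a\|_{L^p}.
\end{equation}
By scaling we may take $\ell=1$. Let $\rho$ be a Schwartz function with $\int\rho=1$ whose Fourier transform is supported in the open unit ball, and put $w:=a-\rho*a$. Then $P_Ea(X)P_H=P_Ew(X)P_H$ and $\|w\|_{L^p}+\|\nabla w\|_{L^p}\lesssim\|\nabla a\|_{L^p}$. Since $p\geq p_d$, the space $W^{1,p}(Q_k)$ embeds into $L^2(Q_k)$. Hence
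\[
\|w\|_{\ell^p(L^2)}^p\lesssim\sum_k\|w\|_{W^{1,p}(Q_k)}^p\lesssim\|\nabla a\|_{L^p}^p,
\]
and \eqref{eq:cube} follows from \eqref{eq:bs}.

We now partition $\Omega$ into dyadic Whitney cubes $Q$, which satisfy $\diam Q\leq\dist(Q,\Omega^c)\leq4\diam Q$. On $Q$ we have $|b|\leq5\diam Q$. Moreover,
\[
P_GTP_{\Omega^c}=-\sum_QP_{G\cap Q}\,b(D)a(X)P_{\Omega^c}.
\]
By \eqref{eq:rows}, \eqref{eq:cube} and H\"older's inequality,
\[
\|P_GTP_{\Omega^c}\|_{\Sp^p}^p\lesssim\|\nabla a\|_{L^p}^p\sum_Q|G\cap Q|^{p/2}|Q|^{1-p/2}\leq\|\nabla a\|_{L^p}^p|G|^{p/2}|\Omega|^{1-p/2}.\qedhere
\]
\end{proof}

\subsection{Summation over scales}

In the next proposition the matrices $A_l$ are unrelated to each other, and so are the functions $a_l$.

\begin{proposition}\label{prop:sum}
Let $p$ be admissible and let $l$ range over a finite set of integers. Assume that $b_l$ is $A_l$-Lipschitz with $|\{b_l\neq0\}|\leq2^l$, and that $a_l$ is real with $\nabla a_l\in L^p(\R^d)$. Then
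\[
\Bigl\|\sum_l[a_l(X),b_l(D)]\Bigr\|_{\Sp^p}^p\lesssim_{d,p}\sum_l2^l\|A_l\nabla a_l\|_{L^p}^p.
\]
\end{proposition}

\begin{proof}
Since $1<p<\infty$, each $\nabla a_l$ is an $L^p$ limit of gradients of $C_c^\infty$ functions \cite{HK}. By Lemmas \ref{lem:forms} and \ref{lem:fatou}, we may therefore assume that $a_l\in C_c^\infty$. We discard indices with $b_l\equiv0$ and put
\[
T_l:=[a_l(X),b_l(D)],\qquad\Omega_l:=\{b_l\neq0\},\qquad\gamma_l:=2^{l/p}\|A_l\nabla a_l\|_{L^p}.
\]
Note that $T_l^*=-T_l$ and $P_{\Omega_l^c}T_lP_{\Omega_l^c}=0$.

\emph{Step 1. A partition of momentum space.} For integers $j\geq0$ let
\[
\Omega_{l,j}:=\bigcup_{\xi\in\Omega_l}\bigl\{\eta:\ |A_l(\eta-\xi)|<2^{j/(2d)}|b_l(\xi)|\bigr\},
\]
so that $\Omega_{l,0}=\Omega_l$. By Vitali's lemma, there is a disjoint subfamily of these ellipsoids whose fivefold dilates cover $\Omega_{l,j}$. Shrinking its members by the factor $2^{j/(2d)}$ produces disjoint subsets of $\Omega_l$. Thus $|\Omega_{l,j}|\leq5^d2^{l+j/2}$. The sets
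\[
U_m:=\bigcup_{l\leq m}\Omega_{l,m-l},\qquad m\in\Z,
\]
increase from the empty set to $\R^d$. They satisfy $\Omega_l\subset U_l$ and $|U_m|\leq5^d\sum_{j\geq0}2^{m-j/2}\lesssim2^m$. Hence the sets $G_m:=U_m\setminus U_{m-1}$ partition $\R^d$, and $|G_m|\lesssim2^m$.

\emph{Step 2. The case $p\geq2$.} With $\epsilon:=1/(2\max\{p,d\})$, we claim that
\[
\|P_{G_{l+i}}T_lP_{G_{l+j}}\|_{\Sp^p}\lesssim2^{-\epsilon(|i|+|j|)}\gamma_l\qquad\text{for all }i,j\in\Z.
\]
For $i,j\leq0$ this follows from Lemma \ref{lem:local}(i). For $i\leq0<j$, the set $G_{l+j}$ does not meet $\Omega_{l,j-1}$, so Lemma \ref{lem:local}(ii) applies with $t=2^{-(j-1)/(2d)}$. For $j\leq0<i$ we take adjoints, and for $i,j>0$ the operator is zero.

For fixed $i,j$, the operators $P_{G_{l+i}}T_lP_{G_{l+j}}$ have mutually orthogonal ranges, and so do their adjoints. Their sum over $l$ therefore has $\Sp^p$ norm $\lesssim2^{-\epsilon(|i|+|j|)}(\sum_l\gamma_l^p)^{1/p}$. Summation over $i,j$ gives the assertion.

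\emph{Step 3. The case $p<2$.} The set $\Omega_l$ is the disjoint union of the sets $E_{l,i}:=\Omega_l\cap G_{l-i}$, $i\geq0$. Parts (i) and (iii) of Lemma \ref{lem:local} give
\[
\|P_{E_{l,i}}T_lP_{\Omega_l}\|_{\Sp^p}+\|P_{E_{l,i}}T_lP_{\Omega_l^c}\|_{\Sp^p}\lesssim2^{-i/(2p)}\gamma_l.
\]
For fixed $i$ the sets $E_{l,i}$ are disjoint. We sum over $l$ by \eqref{eq:rows}, and then over $i$ by the triangle inequality. This yields
\[
\Bigl\|\sum_lP_{\Omega_l}T_lP_{\Omega_l}\Bigr\|_{\Sp^p}+\Bigl\|\sum_lP_{\Omega_l}T_lP_{\Omega_l^c}\Bigr\|_{\Sp^p}\lesssim\Bigl(\sum_l\gamma_l^p\Bigr)^{1/p}.
\]
The remaining part of $\sum_lT_l$ is $\sum_lP_{\Omega_l^c}T_lP_{\Omega_l}$. It is minus the adjoint of the second sum.
\end{proof}

\section{An affine truncation and proof of the upper bounds}\label{sec:upper}

For admissible $p\leq r$ we put
\begin{equation}\label{eq:phi}
\phi(t):=\min\{t^p,t^r\}.
\end{equation}
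Then $\phi(s+t)\leq2^r(\phi(s)+\phi(t))$, and $\int\phi(|f|)<\infty$ exactly when $f\in L^p+L^r$. Implied constants in the next lemma depend only on $d,p,r$. We write $\partial_v:=v\cdot\nabla$.

\subsection{The decomposition of $b$}

\begin{lemma}\label{lem:truncation}
Let $b$ be real and nonconstant with $\nabla b\in L^p+L^r$, and put
\[
J(v):=\int_{\R^d}\phi(|\partial_vb(\xi)|)\,d\xi,\qquad v\in\R^d.
\]
There are matrices $A_l\in GL(d,\R)$ and $A_l$-Lipschitz functions $b_l$ with $|\{b_l\neq0\}|\leq2^l$, $l\in\Z$, such that the following hold for every $v\in\R^d$.
\begin{enumerate}
\item[(i)] $\sum_l2^l\phi(|A_lv|)\lesssim J(v)$.
\item[(ii)] With $b^{(L)}:=\sum_{|l|\leq L}b_l$, the integral $\int\phi(|\partial_v(b-b^{(L)})|)\,d\xi$ is $\lesssim J(v)$ and tends to zero as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. A family of norms.} Let $f^{**}(t):=t^{-1}\sup_{|E|=t}\int_E|f|$ and
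\[
N_l(v):=(\partial_vb)^{**}(2^l).
\]
This is a seminorm in $v$, and $N_{l+1}\leq N_l$. It is a norm. Indeed, if $\partial_vb=0$ for some $v\neq0$, then $\nabla b$ is constant along lines parallel to $v$, which is impossible for a nonzero element of $L^p+L^r$.

The map $f\mapsto f^{**}$ is subadditive, and by Hardy's inequality it is bounded on $L^p$ and on $L^r$. Splitting $f=\partial_vb$ at the level $|f|=1$, we find
\begin{equation}\label{eq:hardyineq}
\sum_l2^l\phi(N_l(v))\leq2\int_0^\infty\phi(f^{**}(t))\,dt\lesssim J(v).
\end{equation}
By John's theorem there are $M_l\in GL(d,\R)$ with $|M_lv|\leq N_l(v)\leq\sqrt d\,|M_lv|$ for all $v$.

\emph{Step 2. Truncation.} Fix $l$, and put $v_j:=M_l^{-1}e_j$ and $g:=\sum_j|\partial_{v_j}b|$. Every set $E$ of measure $2^l$ satisfies $\int_Eg\leq\kappa2^l$ with $\kappa:=d^{3/2}$. It follows that $|\{g>\kappa\}|<2^l$, and hence that $\int_{\{g>\kappa\}}g\leq\kappa2^l$.

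Let $g^\sharp$ be the centered maximal function of $g$ with respect to the balls of the norm $|M_l\,\cdot\,|$. The constant in its weak $(1,1)$ inequality does not depend on $M_l$. Applying that inequality to $g\1_{\{g>\kappa\}}$, we see that for sufficiently large $c_d$ the set $O_l:=\{g^\sharp>c_d\}$ satisfies $|O_l|\leq2^{l-2}$.

In the variable $M_l\xi$, the length of the gradient of $b$ is at most $g$. The usual pointwise inequality for Sobolev functions (see \cite{Ha} or \cite[Lemma 15(i)]{Fr}) thus gives
\[
|b(\xi)-b(\eta)|\lesssim_d|M_l(\xi-\eta)|\bigl(g^\sharp(\xi)+g^\sharp(\eta)\bigr)
\]
for $\xi,\eta$ outside a null set. By McShane's extension theorem there is a function $\beta_l$ on $\R^d$ with
\[
\beta_l=b\ \text{ a.e.\ on }O_l^c,\qquad|\beta_l(\xi)-\beta_l(\eta)|\leq C_d|M_l(\xi-\eta)|.
\]
We set $b_l:=\beta_l-\beta_{l+1}$ and $A_l:=(1+\sqrt d)C_dM_l$. Since $|M_{l+1}v|\leq\sqrt d\,|M_lv|$, the function $b_l$ is $A_l$-Lipschitz. It vanishes almost everywhere outside $O_l\cup O_{l+1}$, a set of measure less than $2^l$. Assertion (i) follows from \eqref{eq:hardyineq}.

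\emph{Step 3. The remainder.} We have $b-b^{(L)}=(b-\beta_{-L})+\beta_{L+1}$. Also $|\partial_v\beta_l|\leq C_dN_l(v)$ almost everywhere, and $\nabla\beta_l=\nabla b$ almost everywhere on $O_l^c$. Therefore
\begin{align*}
\int\phi(|\partial_v(b-\beta_l)|)&\lesssim2^l\phi(N_l(v))+\int_{O_l}\phi(|\partial_vb|),\\
\int\phi(|\partial_v\beta_l|)&\lesssim2^l\phi(N_l(v))+\int\phi\bigl(\min\{|\partial_vb|,C_dN_l(v)\}\bigr).
\end{align*}
By \eqref{eq:hardyineq}, both right sides are $\lesssim J(v)$ and $2^l\phi(N_l(v))\to0$ as $|l|\to\infty$. In particular, $N_l(v)\to0$ as $l\to+\infty$. So the first right side tends to zero as $l\to-\infty$ and the second as $l\to+\infty$.
\end{proof}

\subsection{Proof of the commutator bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
Let $F:=\{a,b\}$ and $T:=[a(X),b(D)]$.

\emph{Step 1. The case $\Phi=\phi$.} We may assume that $\iint\phi(|F|)<\infty$. By Lemma \ref{lem:degenerate}, we may also assume that $\nabla a,\nabla b\in L^p+L^r$ and that $b$ is nonconstant. Let $A_l,b_l$ be as in Lemma \ref{lem:truncation}. For each $l$, Lemma \ref{lem:split} provides a splitting $a=a_l'+a_l''$ with
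\[
\|A_l\nabla a_l'\|_{L^p}^p+\|A_l\nabla a_l''\|_{L^r}^r\lesssim\int\phi(|A_l\nabla a(x)|)\,dx.
\]
Then $T_L:=[a(X),b^{(L)}(D)]$ equals $T'+T''$, where
\[
T':=\sum_{|l|\leq L}[a_l'(X),b_l(D)],\qquad T'':=\sum_{|l|\leq L}[a_l''(X),b_l(D)].
\]
We apply Proposition \ref{prop:sum} with the exponents $p$ and $r$, and then Lemma \ref{lem:truncation}(i) with $v=\nabla a(x)$. This gives
\[
\|T'\|_{\Sp^p}^p+\|T''\|_{\Sp^r}^r\lesssim\int\sum_l2^l\phi(|A_l\nabla a(x)|)\,dx\lesssim\int J(\nabla a(x))\,dx=\iint\phi(|F|).
\]
Since $s_{2n}(T_L)\leq s_{2n-1}(T_L)\leq s_n(T')+s_n(T'')$, it follows that
\[
\Tr\phi(|T_L|)\leq2^{r+1}\bigl(\|T'\|_{\Sp^p}^p+\|T''\|_{\Sp^r}^r\bigr)\lesssim\iint\phi(|F|)
\]
uniformly in $L$. By Lemma \ref{lem:truncation}(ii) with $v=e_1,\ldots,e_d$ and Lemma \ref{lem:forms}, the forms $T_L$ converge to $T$. Lemma \ref{lem:fatou} now proves \eqref{eq:main} for $\phi$.

\emph{Step 2. General $\Phi$.} By \eqref{eq:Phi}, the nondecreasing function $\Psi(t):=\sup_{0<s\leq t}s^{-p}\Phi(s)$ satisfies
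\[
\Phi(t)\leq t^p\Psi(t)\leq K\Phi(t),\qquad\Psi(st)\leq K^2s^{r-p}\Psi(t)\quad\text{for }s\geq1.
\]
Put $\widetilde\phi(t):=\min\{t^p,t^{r+1}\}$ and $\omega_k:=2^{kp}(\Psi(2^k)-\Psi(2^{k-1}))\geq0$. We claim that
\begin{equation}\label{eq:superposition}
\Phi(t)\asymp\Psi(0+)\,t^p+\sum_{k\in\Z}\omega_k\,\widetilde\phi(2^{-k}t).
\end{equation}
Let $2^m\leq t<2^{m+1}$. The first term and the terms with $k\leq m$ add up to $t^p\Psi(2^m)\asymp\Phi(t)$. The other terms contribute at most
\[
t^p\sum_{k>m}\Psi(2^k)(2^{-k}t)^{r+1-p}\leq K^2t^p\Psi(t)\sum_{k>m}2^{-k}t\lesssim\Phi(t).
\]
This proves \eqref{eq:superposition}. Step 1, with $a$ replaced by $2^{-k}a$ where needed, gives \eqref{eq:main} for each term on the right. We add these inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lorentz}, sufficiency]
The case $p=q=p_d$ is Theorem \ref{thm:main} with $\Phi(t)=t^{p_d}$. Otherwise we choose $\epsilon>0$ such that $p-\epsilon$ is admissible, and put $\Phi(t):=\min\{t^{p-\epsilon},t^{p+\epsilon}\}$. With $F$ and $T$ as before, let $m(\lambda):=|\{|F|>\lambda\}|$. Theorem \ref{thm:main} gives
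\[
2^{jp}n(2^j,T)\lesssim2^{jp}\iint\Phi(2^{-j}|F|)\lesssim\sum_{k\in\Z}2^{-\epsilon|k|}\,2^{(j+k)p}m(2^{j+k}).
\]
The $\ell^{q/p}$ quasinorms of the sequences $(2^{jp}n(2^j,T))_j$ and $(2^{jp}m(2^j))_j$ are comparable to $\|T\|_{\Sp^{p,q}}^p$ and $\|F\|_{L^{p,q}}^p$, respectively. Convolution with $(2^{-\epsilon|k|})_k$ is bounded on $\ell^s$ for all $0<s\leq\infty$, so \eqref{eq:lorentz} follows.
\end{proof}

\begin{remark}\label{rem:complex}
Inequality \eqref{eq:main} also holds for complex $a,b$ with $\nabla a,\nabla b\in L^p+L^r$. For $0\neq v\in\mathbb C^d$ we have $\partial_{\operatorname{Re}v}a=\mu(D)\partial_va$, where $\mu(\zeta):=\operatorname{Re}(v\cdot\zeta)/(v\cdot\zeta)$. After a linear change of variables, $\mu$ is either a constant of modulus at most one or equal to $\zeta_1/(\zeta_1+\ii\zeta_2)$. So $\mu(D)$ is bounded on every $L^s$, $1<s<\infty$, uniformly in $v$. Hence $\int\Phi(|\partial_{\operatorname{Re}v}a|)\lesssim\int\Phi(|\partial_va|)$, by \eqref{eq:superposition} and splitting at a level. With $v=\nabla b(\xi)$ and $v=-\ii\nabla b(\xi)$, this controls the four brackets formed from the real and imaginary parts of $a$ and $b$.
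\end{remark}

\section{The semiclassical limit}\label{sec:weyl}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
We have $T_h=[a(X),b_h(D)]$ with $b_h(\xi):=h^{-1}b(h\xi)$. Thus Theorem \ref{thm:main} gives
\begin{equation}\label{eq:scaled}
h^d\Tr\Phi(|T_h|)\lesssim\iint\Phi(|F|).
\end{equation}
The reverse bound for the supremum over $h$ follows from \eqref{eq:weyl}, by integration against $d\Phi(\lambda)$ and Fatou's lemma. It remains to prove \eqref{eq:weyl}. Since $\Phi\gtrsim_\Phi\phi$, we may assume that $\Phi=\phi$.

\emph{Step 1. Smooth functions.} Let $a,b\in C_c^\infty$, and put
\[
k(z):=(2\pi)^{-d}\int e^{\ii z\cdot\xi}b(\xi)\,d\xi,\qquad\delta_h(x,z):=\frac{a(x)-a(x-hz)}h.
\]
Then $T_hu(x)=\int k(z)\delta_h(x,z)u(x-hz)\,dz$. So the skew-adjoint Hilbert--Schmidt operators $T_h$ are bounded uniformly in $h$. For $m\geq1$, with $z_{2m}:=-z_1-\cdots-z_{2m-1}$,
\[
h^d\Tr T_h^{2m}=\int\prod_{j=1}^{2m}k(z_j)\,\delta_h\Bigl(x-h\sum_{i<j}z_i,\,z_j\Bigr)\,dx\,dz_1\cdots dz_{2m-1}.
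\]
The $j$-th difference quotient is bounded by $|z_j|\|\nabla a\|_{L^\infty}$ and tends to $z_j\cdot\nabla a(x)$. The first one also converges in $L^1(dx)$, where its norm is at most $|z_1|\|\nabla a\|_{L^1}$. We may therefore pass to the limit. Since $\int e^{-\ii z\cdot\xi}zk(z)\,dz=\ii\nabla b(\xi)$, the result is
\[
(2\pi h)^d\Tr|T_h|^{2m}\longrightarrow\iint F^{2m}.
\]
By the Weierstrass theorem, $(2\pi h)^d\Tr f(|T_h|)\to\iint f(|F|)$ for every continuous $f$ that vanishes near zero. This implies \eqref{eq:weyl}.

\emph{Step 2. Stability.} Suppose that \eqref{eq:weyl} holds, for all $\lambda$, for pairs $(a_j,b_j)$ with brackets $F_j$ and operators $T_{h,j}$. Suppose also that either $a_j=a$ for all $j$ or $b_j=b$ for all $j$, and that $\iint\phi(|F-F_j|)\to0$. Then $T_h-T_{h,j}$ is a commutator of the same type with bracket $F-F_j$. By \eqref{eq:scaled}, for each $\epsilon>0$,
\[
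\sup_hh^dn(\epsilon,T_h-T_{h,j})+|\{|F-F_j|>\epsilon\}|\longrightarrow0\qquad\text{as }j\to\infty.
\]
We use $n(\lambda+\epsilon,S+S')\leq n(\lambda,S)+n(\epsilon,S')$ and its analogue for functions. Letting first $j\to\infty$ and then $\epsilon\to0$, we obtain \eqref{eq:weyl} for $(a,b)$.

\emph{Step 3. Approximation.} We apply Step 2 three times. First, let $a\in C_c^\infty$ and $\nabla b\in L^p$. We approximate $\nabla b$ in $L^p$ by gradients of $C_c^\infty$ functions and use $\phi(t)\leq t^p$.

Next, let $\nabla a\in L^p+L^r$ and $\nabla b\in L^p\cap L^r$. We split $a=a'+a''$ by Lemma \ref{lem:split}, and approximate $\nabla a'$ in $L^p$ and $\nabla a''$ in $L^r$ in the same way.

Finally, in the general case we may assume by Lemma \ref{lem:degenerate} that $\nabla a,\nabla b\in L^p+L^r$ and that $b$ is nonconstant. The functions $b^{(L)}$ of Lemma \ref{lem:truncation} have gradients in $L^1\cap L^\infty$. Part (ii) of that lemma, with $v=\nabla a(x)$, and dominated convergence in $x$ show that $\iint\phi(|\{a,b-b^{(L)}\}|)\to0$.
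\end{proof}

\section{Gradients in Hardy spaces}\label{sec:hardy}

\begin{lemma}\label{lem:atoms}
Let $p_d\leq p\leq1$. If $a,b\in W^{1,2}(\R^d)$ are supported in cubes $Q$ and $R$, respectively, then
\[
\|[a(X),b(D)]\|_{\Sp^p}\lesssim_p(|Q||R|)^{1/p-1/2}\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Both sides are invariant under $(x,\xi)\mapsto(tx,\xi/t)$. So we may assume that $|R|=1$ and $\|\nabla a\|_{L^2}=\|\nabla b\|_{L^2}=1$. Then $\|b\|_{\ell^p(L^2)}\lesssim1$ by Poincar\'e's inequality. We put $N:=|Q|$ and $1/s:=1/p-1/2$, and note that $1/2\leq1/s\leq1/d$.

If $N\leq1$, then $\|a\|_{\ell^p(L^2)}\lesssim\|a\|_{L^2}\lesssim N^{1/d}\leq N^{1/s}$. We apply \eqref{eq:bs} to both terms of the commutator.

If $N>1$, we write $T:=[a(X),b(D)]$ as
\[
T=\1_{3Q}(X)P_{3R}T+\1_{3Q}(X)P_{(3R)^c}T+\1_{(3Q)^c}(X)T.
\]
By \eqref{eq:bs} and the case $p=2$ of \eqref{eq:frank}, the first term has quasinorm at most
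\[
\|\1_{3Q}(X)P_{3R}\|_{\Sp^s}\|T\|_{\Sp^2}\lesssim N^{1/s}.
\]
For the second term, let $w=a-\rho*a$ as in the proof of \eqref{eq:cube}. Then $P_{(3R)^c}T=P_{(3R)^c}w(X)b(D)$. Since $\|w\|_{L^2}\lesssim1$, H\"older's inequality gives $\|w\1_{3Q}\|_{\ell^p(L^2)}\lesssim N^{1/s}$. Outside $3Q$ we have, for every $M$,
\[
|w(x)|\lesssim_M\dist(x,Q)^{-M}\|a\|_{L^1}\lesssim\dist(x,Q)^{-M}N^{1/2+1/d},
\]
and there $\dist(x,Q)\geq N^{1/d}$. Hence $\|w\|_{\ell^p(L^2)}\lesssim N^{1/s}$, and \eqref{eq:bs} gives $\|P_{(3R)^c}T\|_{\Sp^p}\lesssim N^{1/s}$. Exchanging the roles of position and momentum and dilating, we get the same bound for $\1_{(3Q)^c}(X)T$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:hardy}]
We use the following atomic decomposition. If $\nabla a\in H^p$, then $\nabla a=\sum_j\lambda_j\nabla a_j$ in the sense of distributions, where $a_j\in W^{1,2}(\R^d)$ is supported in a cube $R_j$ and
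\[
\|\nabla a_j\|_{L^2}\leq|R_j|^{1/2-1/p},\qquad\sum_j|\lambda_j|^p\lesssim\|\nabla a\|_{H^p}^p.
\]
For $d=1$ and $1/2<p\leq1$ this follows by integrating the atoms in Coifman's theorem \cite{Co}. For $d=2$ and $p=1$ it is the decomposition of exact one-forms due to Lou and McIntosh \cite{LM}; see also \cite{CMT}.

Let $1/q:=1/p-1/d$, so that $2\leq q\leq\infty$. In both cases $\|a_j\|_{L^q}\lesssim1$. Thus $\sum_j\lambda_ja_j$ converges in $L^q$ and differs from $a$ by a constant. In particular, $a$ is tempered. Likewise, $b$ equals $\sum_k\mu_kb_k$ up to a constant. The form \eqref{eq:form} is continuous in $(a,b)\in L^q\times L^q$, so
\[
[a(X),b(D)]=\sum_{j,k}\lambda_j\mu_k[a_j(X),b_k(D)].
\]
Lemma \ref{lem:atoms} and the subadditivity of $\|\cdot\|_{\Sp^p}^p$ give \eqref{eq:hardy}.
\end{proof}

\section{Failure of the estimates in the remaining cases}\label{sec:counter}

In each example we write $T:=[a(X),b(D)]$ and $F:=\{a,b\}$.

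\subsection{Concentrating bumps}\label{sec:bumps}

Fix a real $a\in C_c^\infty(\R^d)$ with $|a|\geq1$ on $[-\pi,\pi]^d$, and a real $\chi\in C_c^\infty(B_{1/2}(0))$ with $\|\chi\|_{L^2}=1$. Given $\sigma_1\geq\cdots\geq\sigma_M>0$ and $\delta_1,\ldots,\delta_M\in(0,1)$, let
\[
\chi_m(\xi):=\delta_m^{-d/2}\chi\bigl((\xi-me_1)/\delta_m\bigr),\qquad b:=\sum_{m=1}^M\sigma_m\chi_m.
\]
Since $d/2+1=d/p_d$, there are disjoint sets $E_m\subset\R^{2d}$ with
\begin{equation}\label{eq:bumpF}
|F|\lesssim\sum_m\sigma_m\delta_m^{-d/p_d}\1_{E_m},\qquad|E_m|\asymp\delta_m^d.
\end{equation}
We claim that
\begin{equation}\label{eq:bumpT}
s_m(T)\geq\sigma_m/2\quad\text{for }1\leq m\leq M,\ \text{ if }\max_m\delta_m\text{ is small enough}.
\end{equation}

Let $u_m$ be the inverse Fourier transform of $\chi_m$. These functions are orthonormal. As $\max_m\delta_m\to0$, the function $b(D)u_m$ tends boundedly and pointwise to $(2\pi)^{-d/2}\sigma_me^{\ii mx_1}$. On the other hand,
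\[
\|b(D)(au_m)\|_{L^2}\leq\|b\|_{L^2}\|a\|_{L^1}\|u_m\|_{L^\infty}\longrightarrow0.
\]
Hence $Tu_m\to w_m:=(2\pi)^{-d/2}\sigma_mae^{\ii mx_1}$ in $L^2$. Integration over $[-\pi,\pi]^d$ shows that $\|\sum_mz_mw_m\|_{L^2}^2\geq\sum_m\sigma_m^2|z_m|^2$. So \eqref{eq:bumpT} follows from the max-min principle.

\subsection{Smoothed indicator functions}\label{sec:indicators}

This example rests on the logarithmic growth familiar from time and frequency limiting \cite{LW}. Let $L\geq1$, $a_0:=\1_{[0,L]^d}$ and $b_0:=\1_{[0,1]^d}$. Let $a,b$ be their convolutions with a standard mollifier of width $\delta<1/2$. Then
\begin{equation}\label{eq:indF}
\|T\|\leq2,\qquad|F|\lesssim\delta^{-2}\1_E,\qquad|E|\lesssim L^{d-1}\delta^2.
\end{equation}
As $\delta\to0$, the operator $T$ converges in $\Sp^2$ to $T_0:=[a_0(X),b_0(D)]$. From the kernel in momentum space and the bound $\|b_0(\cdot+z)-b_0\|_{L^2}^2\geq\min\{|z_1|,1\}$ we get
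\begin{equation}\label{eq:indT}
\begin{split}
\|T_0\|_{\Sp^2}^2&=(2\pi)^{-d}\int|\widehat{a_0}(z)|^2\,\|b_0(\cdot+z)-b_0\|_{L^2}^2\,dz\\
&\gtrsim L^{d-1}\int_0^1\frac{\sin^2(Lz_1/2)}{z_1}\,dz_1\gtrsim L^{d-1}\log(1+L).
\end{split}
\end{equation}

\subsection{Proof of the necessity statements}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Assume \eqref{eq:main}. We will apply it with $a$ replaced by $ta$, for $t>0$.

By \cite[Theorem 5]{Fr}, the ratio $\|T\|/(\|\nabla a\|_{L^\infty}\|\nabla b\|_{L^\infty})$ is unbounded over real $a,b\in C_c^\infty(\R^d)$. So there is a pair with $|F|\leq1$ and $s_1(T)\geq2$. Since $F$ has compact support, \eqref{eq:main} gives $\Phi(2t)\lesssim\Phi(t)$. This is the upper bound in \eqref{eq:Phi}, for all sufficiently large $r$.

Subsection \ref{sec:bumps} with $M=1$ and $\sigma_1=1$ gives $\Phi(t/2)\lesssim\delta^d\Phi(Ct\delta^{-d/p_d})$ for small $\delta$. Together with monotonicity and doubling, this yields $\Phi(st)\gtrsim s^{p_d}\Phi(t)$ for $s\geq1$. This completes the proof for $d\geq3$.

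For $d\leq2$ we need the lower bound with some $p>1$. Subsection \ref{sec:indicators} with $L=1$ gives $\Phi(ct)\lesssim\delta^2\Phi(Ct\delta^{-2})$ for small $\delta$. Thus $\Theta(t):=\Phi(t)/t$ satisfies $\Theta(t)\lesssim\Theta(st)$ for $s\geq1$. Now let $L$ be large. By \eqref{eq:indT} and $\|T\|\leq2$, we can choose $\delta$ and $\alpha\in(0,1)$, depending on $L$, such that
\[
\sum_{s_n(T)\geq\alpha}s_n(T)\gtrsim L^{d-1}\log(1+L).
\]
Then, with $C\geq1$ and all constants independent of $L$ and $t$,
\[
L^{d-1}\log(1+L)\,t\,\Theta(\alpha t)\lesssim\Tr\Phi(t|T|)\lesssim L^{d-1}\,t\,\Theta(Ct\delta^{-2}).
\]
For sufficiently large $L$, this shows that $\Theta(\Lambda t)\geq2\Theta(t)$ for all $t>0$, where $\Lambda:=C/(\alpha\delta^2)>1$. Iteration gives $\Theta(st)\gtrsim s^\epsilon\Theta(t)$ for $s\geq1$ and some $\epsilon>0$. We take $p=1+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lorentz}, necessity]
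Assume \eqref{eq:lorentz}. Subsection \ref{sec:bumps} with $M=1$ gives $1\lesssim\delta^{d/p-d/p_d}$ as $\delta\to0$, so $p\geq p_d$.

Let $p=p_d$ and $M\geq2$. We make two choices in \eqref{eq:bumpF} and \eqref{eq:bumpT}, each with $\epsilon$ small depending on $M$. For $\sigma_m=1$ and $\delta_m=\epsilon2^{-m}$ we have
\[
\|T\|_{\Sp^{p,q}}\gtrsim M^{1/p},\qquad\|F\|_{L^{p,q}}\lesssim M^{1/q}.
\]
Hence $q\leq p$. For $\sigma_m=m^{-1/p}$ and $\delta_m^d=\epsilon/m$, the function $|F|$ is $\lesssim\epsilon^{-1/p}$ and vanishes outside a set of measure $\lesssim\epsilon\log M$. So
\[
\|T\|_{\Sp^{p,q}}\gtrsim(\log M)^{1/q},\qquad\|F\|_{L^{p,q}}\lesssim(\log M)^{1/p},
\]
and hence $q\geq p$.

It remains to exclude $p\leq1$. In Subsection \ref{sec:indicators}, estimate \eqref{eq:lorentz} gives $\|T\|_{\Sp^{p,q}}\lesssim\delta^{-2}(L^{d-1}\delta^2)^{1/p}$. For $p<1$ this tends to zero with $\delta$, although $T_0\neq0$. For $p=1$ it implies $\|T\|_{\Sp^2}^2\lesssim\|T\|\,\|T\|_{\Sp^{1,\infty}}\lesssim L^{d-1}$, which contradicts \eqref{eq:indT} for large $L$.
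\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:hardy}]
In Subsection \ref{sec:bumps} we take $M=1$ and $\sigma_1=1$. We choose $a$ and $\chi$ with enough vanishing moments that their gradients belong to $H^p$. Then $\|T\|\geq1/2$ for small $\delta$, while $\|\nabla b\|_{H^p}=\delta^{d/p-d/p_d}\|\nabla\chi\|_{H^p}\to0$ when $p<p_d$.
\end{proof}

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\section{Commutator forms and splittings}

Throughout, $p\leq r$ are admissible and $\phi$ is given by \eqref{eq:phi}. The first lemma extends \cite[Lemma A.4]{Fr} to $p=p_d$, by the same argument.

\begin{lemma}\label{lem:forms}
Let $a\in W^{1,1}_\loc(\R^d)$ with $\int\phi(|\nabla a|)<\infty$. Then $a$ is tempered. If $\int\phi(|\nabla(a_j-a)|)\to0$ and $b$ is tempered, then $[a_j(X),b(D)]\to[a(X),b(D)]$ on each pair of Schwartz functions. The same holds with the roles of $a$ and $b$ exchanged.
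\end{lemma}

\begin{proof}
Put $\Gamma(a):=\sup_k\|\nabla a\|_{L^p(Q_k)}$. For $0<\epsilon\leq1$ we have
\[
\Gamma(a)^p\leq\epsilon^p+\epsilon^{p-r}\int\phi(|\nabla a|).
\]
Thus $\Gamma(a)<\infty$ and $\Gamma(a_j-a)\to0$. Let $a_k^\circ$ be the mean of $a$ over $Q_k$. Since $p\geq p_d$, the Sobolev--Poincar\'e inequality gives $\|a-a_k^\circ\|_{L^2(Q_k)}\lesssim\Gamma(a)$. The means over adjacent cubes differ by $\lesssim\Gamma(a)$. Hence
\[
\|a-a_0^\circ\|_{L^2(Q_k)}\lesssim(1+|k|)\,\Gamma(a).
\]
So $a$ is tempered. As constants do not contribute to \eqref{eq:form}, that form is bounded by $C_{b,u,w}\Gamma(a)$. We apply this bound to $a_j-a$.
\end{proof}

\begin{lemma}\label{lem:fatou}
Let $T_j$ be compact operators with $\sup_j\Tr\phi(|T_j|)<\infty$ that converge to a form $T$ on each pair of Schwartz functions. Then $T$ is given by a compact operator, and $\Tr\phi(|T|)\leq\liminf_j\Tr\phi(|T_j|)$.
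\end{lemma}

\begin{proof}
The $T_j$ are uniformly bounded, so $T$ is a bounded operator and $T_j\to T$ weakly. For a finite-rank orthogonal projection $P$ we have $PT_jP\to PTP$ in norm. Hence $s_n(PTP)\leq\liminf_js_n(T_j)$. The supremum of the left side over $P$ is the $n$-th approximation number of $T$. Fatou's lemma for sums gives the inequality, and it also shows that these numbers tend to zero.
\end{proof}

\begin{lemma}\label{lem:split}
Let $a$ be real with $\nabla a\in L^p+L^r$, and let $A\in GL(d,\R)$. Then $a=a'+a''$ with real $a',a''$ such that
\[
\|A\nabla a'\|_{L^p}^p+\|A\nabla a''\|_{L^r}^r\lesssim_{d,p,r}\int\phi(|A\nabla a|).
\]
\end{lemma}

\begin{proof}
Passing to $a\circ A^T$, we may assume that $A=I$. The operator $\Pi:=\nabla\Delta^{-1}\operatorname{div}$ is bounded on $L^p$ and on $L^r$, and its range consists of gradients. For $f:=\nabla a$, the field $f-\Pi f$ has zero curl and zero divergence. It is therefore harmonic, and it vanishes because it lies in $L^p+L^r$. We take $\nabla a':=\Pi(f\1_{\{|f|>1\}})$ and $a'':=a-a'$, so that $\nabla a''=\Pi(f\1_{\{|f|\leq1\}})$.
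\end{proof}

\begin{lemma}\label{lem:degenerate}
Let $a,b\in W^{1,1}_\loc(\R^d)$ be real, and let $F:=\{a,b\}$.
\begin{enumerate}
\item[(i)] If $0<\iint\phi(|F|)<\infty$, then $\nabla a,\nabla b\in L^p+L^r$.
\item[(ii)] If $F=0$ almost everywhere and $a,b$ are tempered, then $[a(X),b(D)]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $V$ be the subspace of all $v\in\R^d$ with $\partial_va\in L^p+L^r$. By Fubini's theorem, $\nabla b(\xi)\in V$ for almost every $\xi$. If $V\neq\R^d$, then $b$, and with it $F$, is invariant under translations of $\xi$ in a direction orthogonal to $V$. The integral of $\phi(|F|)$ is then zero or infinite. So $V=\R^d$. The argument for $b$ is the same.

For (ii), let $W$ be the span of the essential range of $\nabla b$. Then $\nabla a\perp W$ almost everywhere. Thus $b$ depends only on the component of $\xi$ in $W$, and $a$ only on the component of $x$ in $W^\perp$. After a partial Fourier transform along $W$, the two terms in \eqref{eq:form} are the same integral.
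\end{proof}

\end{document}
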